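# A short proof of Krylov's mixed-norm Aleksandrov estimate for Itô processes with moderated drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krylov proved exponentially weighted $L_{p,q}$ estimates for potentials of nondegenerate Itô processes with "moderated" drift, in the range $d_0/p+1/q\le1$ with $d_0<d$. We give a short, self-contained proof. It quotes no Aleksandrov-type estimate and uses no PDE theory, barrier functions or excursion decompositions. The convex test function on which everything rests comes from a finite linear program. The proof also replaces Krylov's smallness condition on the drift by an explicit, sharp one.

## 1. The theorem

Let $d\ge2$, $\delta\in(0,1]$, and
$$x_t=\int_0^t\sigma_s\,dw_s+\int_0^t b_s\,ds\in\mathbb R^d .$$
Here $w$ is a multidimensional Wiener process relative to a complete filtration $(\mathcal F_t)$. The coefficients are progressively measurable, $b$ is locally integrable in time, and the eigenvalues of $a=\frac12\sigma\sigma^*$ lie in $[\delta,\delta^{-1}]$. Write $E_\tau=E(\,\cdot\mid\mathcal F_\tau)$.

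For a finite stopping time $\tau$ and $r>0$, put
$$S_r(\tau)=(\tau+r^2)\wedge\inf\{t\ge\tau:|x_t-x_\tau|\ge r\}.$$
We call $[\tau,S_r(\tau)]$ a *step of size $r$*. The drift is *moderated* if, for some constants $m\ge0$ and $\rho>0$,
$$E_t\int_t^{S_r(t)}|b_s|\,ds\le mr\qquad\text{for all } t\ge0,\ 0<r\le\rho. \tag{H}$$
As in [1], the mixed norm of $f(t,x)$ is
$$\|f\|_{p,q}=\big\|\,\|f\|_{L_p(dx)}\big\|_{L_q(dt)}\ \text{ if } p\ge q,\qquad 
\|f\|_{p,q}=\big\|\,\|f\|_{L_q(dt)}\big\|_{L_p(dx)}\ \text{ if } p\le q .$$

**Theorem.** *Assume (H) with $m<1$, and set*
$$\theta=\frac{(1-m)^2}{(1+\sqrt{2d/\delta})^2},\qquad \Psi_\lambda(t,x)=\exp\big(-\theta\sqrt\lambda\,(|x|+\sqrt t)/8\big).$$
*There are $d_0\in(1,d)$ and $N$, depending only on $d,\delta,m$, with the following property. Let $p,q\in[1,\infty]$ satisfy $d_0/p+1/q\le1$, let $\lambda\ge\rho^{-2}$, and let $\tau$ be a stopping time. Then for every Borel $f\ge0$ on $[0,\infty)\times\mathbb R^d$, almost surely on $\{\tau<\infty\}$,*
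$$E_\tau\int_0^\infty e^{-\lambda t}f(t,x_{\tau+t}-x_\tau)\,dt\le N\lambda^{\frac d{2p}+\frac1q-1}\|\Psi_\lambda f\|_{p,q}. \tag{1}$$
*The same holds for random $f$ that are $\mathcal F_\tau\otimes$Borel measurable.*

### Previous results

For sufficiently small $m=m_b(d,\delta)$, this is the main result of Krylov [1, Theorems 5.7 and 5.8]. Section 6 matches the two statements. The proof in [1] combines:

- the $L_d$ and $L_{d+1}$ estimates for Itô processes with drift, quoted from [5], which go back to [3, 4] and rest on equations of Monge–Ampère type;
- barrier arguments and tail bounds for exit times;
- an excursion decomposition and a localization argument for the weights;
- two further excursion decompositions, which give reverse Hölder inequalities in the manner of Fabes and Stroock [6];
- the elliptic and parabolic Gehring lemmas [7, 8], and an interpolation argument going back to Nazarov [9], all used by reference.

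Krylov's 2026 book [2] also quotes the $L_d$ and $L_{d+1}$ estimates and relies on the parabolic Gehring lemma. I know of no other proof of the theorem.

Two recent developments are related. A heat-flow method [10, 11] gives Aleksandrov estimates without convex functions, but the exponent it produces in [10] tends to infinity with the ellipticity ratio. Sharp exponents for equations without drift have also been found; see [12, 13] and the discussion of exponents in [10]. I make no claim about the best $d_0$.

### What is new

1. The $L_d$ and $L_{d+1}$ estimates with drift are proved together, from a finite linear program (Lemma 2).
2. The only fact needed about exit times is a lower bound for the mean duration of a step (Lemma 1). Its proof is a first-moment computation that works for every $m<1$. The theorem fails for $m=1$.
3. Cutting time into consecutive steps gives both reverse Hölder inequalities, and also the weight, in a few lines each.

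The outline (Aleksandrov estimate, reverse Hölder inequality, interpolation) is that of [1, 6, 9]. Applying Itô's formula to a convex function is Krylov's idea. Lemma 2 combines Perron's method with Aleksandrov's count of supporting planes, in its parabolic [3, 14] and lattice [15, 16] forms. Directional convexity constraints on a grid appear in [17]. Parts (b) and (c) of Section 4 are the standard proof of Gehring's lemma, included in full.

Below, $N$ denotes constants depending only on $d,\delta,m$. Stopping times are finite. This is no loss, since one can apply (1) to $\tau\wedge j$ and $f1_{\tau\le j}$ for $j=1,2,\dots$.

## 2. One step

Given $\tau$ and $0<r\le\rho$, rescale the step:
$$y_t=\frac{x_{\tau+r^2t}-x_\tau}{r},\qquad T=\frac{S_r(\tau)-\tau}{r^2}=1\wedge\inf\{t:|y_t|\ge1\}.$$
Relative to $(\mathcal F_{\tau+r^2t})$, the process $y$ is an Itô process with the same ellipticity bounds and with drift $\tilde b_t=rb_{\tau+r^2t}$.

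**Lemma 1.** *We have $E_\tau\int_0^T|\tilde b_t|\,dt\le m$ and $E_\tau T\ge\theta$.*

*Proof.* The first claim is (H) with $\tau$ in place of $t$. It is immediate if $\tau$ takes countably many values. In general, take such stopping times $\tau_j\downarrow\tau$. Continuity of paths gives $\liminf S_r(\tau_j)\ge S_r(\tau)$, and Fatou's lemma applies.

Either $T=1$ or $|y_T|=1$. So, by the first claim and Itô's isometry,
$$1\le E_\tau T+E_\tau|y_T|\le (E_\tau T)^{1/2}+(2d\delta^{-1}E_\tau T)^{1/2}+m .$$
This is the second claim. ∎

The *chain of size $r$ from $\tau$* is the sequence $\tau_0=\tau$, $\tau_{k+1}=S_r(\tau_k)$. By continuity of paths, $\tau_k\to\infty$.

Using a regular conditional law of the path $y$ given $\mathcal F_\tau$, define the random measure
$$\mu(\Gamma)=\mu_{\tau,r}(\Gamma)=E_\tau\int_0^T1_\Gamma(t,y_t)\,dt .$$
It is carried by $C=[0,1]\times\{|x|\le1\}$, and its $t$-marginal is at most Lebesgue measure. For $\mathcal F_\tau\otimes$Borel measurable $f\ge0$,
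$$E_\tau\int_\tau^{S_r(\tau)}f(t,x_t)\,dt=r^2\int f(\tau+r^2t,\,x_\tau+rx)\,\mu(dt\,dx). \tag{2}$$

**Conventions.** Sections 3 and 4 treat two cases at once:

- $n=d+1$ and $z=(t,x)$;
- $n=d$ and $z=x$, in which case functions do not depend on $t$, and all time derivatives and time differences are omitted.

We write $\|\cdot\|_p$ for the norm of $L_p(\mathbb R^n)$.

Suppose $p<\infty$ and $\int f\,d\mu\le N\|f\|_p$ holds almost surely for each $0\le f\in C_c(\mathbb R^n)$. By separability and duality, it then holds, outside a single null set, for all Borel $f\ge0$. All bounds on $\mu$ are meant in this sense, so they can be used in (2).

## 3. The exponents $d$ and $d+1$

**Lemma 2.** *Let $0\le f\in C_c(\mathbb R^n)$ and $Q=(-3,3)^n$. There is a measurable function $u$ on $Q$ with $-6\|f\|_n\le u\le0$ such that, in the sense of distributions,*
$$\partial_tu\ge0,\qquad D_x^2u\ge0,\qquad \partial_tu+\Delta_x u\ge f. \tag{3}$$

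*Proof.* **A linear program.** Let $1/h$ be a positive integer and $\Lambda=\bar Q\cap h\mathbb Z^n$. Let $e_0$ be the unit time vector and $e_1,\dots,e_d$ the spatial unit vectors. For spatial vectors $v\in\mathbb Z^d\setminus\{0\}$, put
$$\partial_0u(z)=\frac{u(z+he_0)-u(z)}h,\qquad \Delta_vu(z)=\frac{u(z+hv)+u(z-hv)-2u(z)}{h^2}.$$
Attach to each $z\in\Lambda$ those of the following constraints that involve only points of $\Lambda$:
$$u(z)\le0,\qquad \partial_0u(z)\ge0,\qquad \Delta_vu(z)\ge0, \tag{4}$$
$$\partial_0u(z)+\sum_{i=1}^d\Delta_{e_i}u(z)\ge f(z). \tag{5}$$
This finite system has the solution $K(|x|^2-9d)$ for large $K$. The solutions form a closed set and are nonpositive, so there is one that maximizes $\sum_\Lambda u$. Fix it.

Increasing the single value $u(z)$ cannot violate a constraint attached to another point. By maximality, therefore, *at every $z$ one of the constraints attached to $z$ is an equality.*

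**A bound for $M=-\min u$.** Suppose $M>0$. Consider the affine functions $\ell(x)=c+\xi\cdot x$ with
$$|\xi_i|<\frac M{12d}\quad(1\le i\le d),\qquad \Big|c+\frac M2\Big|<\frac M4 .$$
If $n=d$, fix $c=-M/2$ instead. In both cases the free parameters fill a set of $n$-dimensional volume at least $(M/(6d))^n$, and $-M<\ell<0$ on $\Lambda$.

Given $\ell$, take the latest time slice of $\Lambda$ on which $u<\ell$ somewhere. (If $n=d$, take all of $\Lambda$.) Let $z$, with spatial coordinate $x$, minimize $u-\ell$ on this slice. The minimizer is unique unless $\xi$ lies in one of finitely many hyperplanes, which we discard.

All constraints (4) attached to $z$ are then strict. Indeed:

- $u(z)<\ell(x)<0$;
- $u(z)<\ell(x)\le u(z+he_0)$, by the choice of the slice;
- $\Delta_vu(z)=\Delta_v(u-\ell)(z)>0$, by uniqueness of the minimizer.

Hence (5) is attached to $z$ and is an equality.

Every $\ell$ that leads to this point $z$ satisfies
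$$\frac{u(z)-u(z-he_i)}h\le\xi_i\le\frac{u(z+he_i)-u(z)}h\qquad(1\le i\le d)$$
and, if $n=d+1$, also $u(z)<c+\xi\cdot x\le u(z+he_0)$. The parameters of these $\ell$ therefore fill a volume at most
$$h^n\,\partial_0u(z)\prod_{i=1}^d\Delta_{e_i}u(z)\le h^n\Big(\frac{f(z)}n\Big)^n,$$
by the arithmetic–geometric mean inequality and equality in (5). Summing over $z$ gives
$$M\le6\Big(h^n\sum_\Lambda f^n\Big)^{1/n}.$$

**The limit.** Extend $u$ to be constant on each cube $z+[0,h)^n$. Take a weak-$*$ limit in $L_\infty(Q)$ along a sequence $h\to0$. The limit lies between $-6\|f\|_n$ and $0$.

Move the differences in (4) and (5) onto a nonnegative test function. In the limit we get $\partial_tu\ge0$, $\partial_tu+\Delta_xu\ge f$, and $v\cdot D_x^2u\,v\ge0$ for every $v\in\mathbb Z^d$. The last inequality extends to all $v\in\mathbb R^d$ by homogeneity and density. ∎

**Corollary 3.** *For $n=d$ and $n=d+1$, and all Borel $f\ge0$ on $\mathbb R^n$,*
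$$\int f\,d\mu\le12\,\delta^{-1}\|f\|_n .$$

*Proof.* Take $f$ and $u$ as in Lemma 2, and put $M=6\|f\|_n$. For small $\varepsilon$, the mollifications $u^\varepsilon,f^\varepsilon$ satisfy (3) pointwise on $[-2,2]^n$, and $-M\le u^\varepsilon\le0$ there. Hence
$$\partial_tu^\varepsilon+\operatorname{tr}(aD_x^2u^\varepsilon)\ge\delta(\partial_tu^\varepsilon+\Delta_xu^\varepsilon)\ge\delta f^\varepsilon .$$
By convexity, $v\cdot D_xu^\varepsilon(t,x)\le u^\varepsilon(t,x+v)-u^\varepsilon(t,x)\le M$ for $(t,x)\in C$ and $|v|=1$. So $|D_xu^\varepsilon|\le M$ on $C$. Itô's formula and Lemma 1 give
$$\delta\int f^\varepsilon d\mu\le E_\tau u^\varepsilon(T,y_T)-u^\varepsilon(0,0)+M\,E_\tau\int_0^T|\tilde b_t|\,dt\le2M .$$
Finally, $f^\varepsilon\to f$ uniformly as $\varepsilon\to0$. ∎

## 4. Lowering the exponents

**Lemma 4.** *There is $d_0=d_0(d,\delta,m)\in(1,d)$ such that, for nonnegative Borel functions,*
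$$\int f(x)\,d\mu\le N\|f\|_{L_{d_0}(\mathbb R^d)},\qquad \int f(t,x)\,d\mu\le N\|f\|_{L_{d_0+1}(\mathbb R^{d+1})}. \tag{6}$$

*Proof.* In parts (a)–(c), assume $\rho=1$. Let $z_t=(t,x_t)$ or $z_t=x_t$, according to the case. Consider the probability measure on $\mathbb R^n$
$$G(\Gamma)=E\int_0^\infty e^{-t}1_\Gamma(z_t)\,dt,$$
and put $s=n/(n-1)$.

Balls refer to the metric $\max(|x-x'|,|t-t'|^{1/2})$ if $n=d+1$, and to the Euclidean metric if $n=d$. We write $kB$ for the concentric ball with $k$ times the radius, and $\langle\cdot\rangle_B$ for the Lebesgue mean over $B$. Lebesgue's differentiation theorem and Vitali's $5r$-covering lemma hold for both metrics [18, Chapter 1].

**(a) Reverse Hölder inequality.** Let $B$ have radius $r\le1$, let $f\ge0$ vanish outside $B$, and put $F=\langle f^n\rangle_B^{1/n}$. Let $(\tau_k)$ be the chain of size $r$ from $0$. By (2), Corollary 3 and Lemma 1,
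$$E_{\tau_k}\int_{\tau_k}^{\tau_{k+1}}f(z_t)\,dt\le NFr^2\le NF\,E_{\tau_k}(\tau_{k+1}-\tau_k).$$
The integral on the left vanishes unless $z_{\tau_k}\in2B$, and in that case the whole step stays in $3B$. Also, $e^{-t}$ changes by a factor of at most $e$ during a step. Thus
$$\int f\,dG\le NF\sum_kE\big[e^{-\tau_k}1_{2B}(z_{\tau_k})(\tau_{k+1}-\tau_k)\big]\le NF\,G(3B).$$
By duality, $G$ has a density $g$, and
$$\langle g^s\rangle_B^{1/s}\le N\langle g\rangle_{3B}\qquad\text{for all balls of radius at most }1. \tag{7}$$

**(b) Level sets.** Let $1/\alpha_0$ be the volume of a ball of radius $1/5$, and let $\alpha\ge\alpha_0$. Since $\int g=1$, almost every point of $\{g>\alpha\}$ is the centre of a largest ball on which $g$ has mean $\alpha$. This ball has radius at most $1/5$, and $g$ has smaller mean on all larger concentric balls.

By Vitali's lemma, choose disjoint balls $B_i$ of this kind such that the $5B_i$ cover almost all of $\{g>\alpha\}$. From $\int_{B_i}g=\alpha|B_i|$ we get $\alpha|B_i|\le2\int_{B_i\cap\{g>\alpha/2\}}g$. Applying (7) to each $5B_i$ gives
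$$\int_{g>\alpha}g^s\le N\alpha^s\sum_i|B_i|\le N\alpha^{s-1}\int_{g>\alpha/2}g . \tag{8}$$
Taking $\alpha=\alpha_0$ shows that $\int g^s\le N$.

**(c) Integration.** For $\varepsilon\in(0,1]$ and $K>\alpha_0$, the integral $J=\int g^s(g\wedge K)^\varepsilon$ is finite. Use $\int g^s\le N$ for $\alpha<\alpha_0$ and (8) for $\alpha\ge\alpha_0$. Then
$$J=\varepsilon\int_0^K\alpha^{\varepsilon-1}\Big(\int_{g>\alpha}g^s\Big)d\alpha\le N+N\varepsilon\int g\,(2g\wedge K)^{s-1+\varepsilon}\le N+N_1\varepsilon J,$$
where $N$ and $N_1$ depend only on $d,\delta,m$. Fix $\varepsilon$ with $N_1\varepsilon\le1/2$ and let $K\to\infty$. This gives $\|g\|_{s+\varepsilon}\le N$.

Let $p_n\in(1,n)$ be the exponent conjugate to $s+\varepsilon$. Since also $\|g\|_1=1$, Hölder's inequality yields
$$\int f\,dG\le N\|f\|_p\qquad\text{for all } p\ge p_n. \tag{9}$$
Set $d_0=\max(p_d,\;p_{d+1}-1)\in(1,d)$.

**(d) Conclusion.** Now take any $\rho$, $\tau$ and $r\le\rho$, and any $A\in\mathcal F_\tau$ with $P(A)>0$. By the first claim of Lemma 1, the process $y$ satisfies (H) with $\rho=1$ under $P(\,\cdot\mid A)$. Apply (9) to it. Since $T\le1$,
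$$E\Big(\int f\,d\mu\ \Big|\ A\Big)\le eN\|f\|_p\qquad(p\ge p_n).$$
As $A$ is arbitrary, (6) follows. ∎

## 5. Mixed norms and the weight

**Lemma 5.** *If $d_0/p+1/q\le1$, then $\int f\,d\mu\le N\|f\|_{p,q}$ for all Borel $f\ge0$ on $\mathbb R^{d+1}$.*

*Proof.* We may assume that $f$ vanishes outside $C$. The case $p=q=\infty$ then follows from (6). Otherwise put $\kappa=d_0/p+1/q\in(0,1]$. Hölder's inequality gives $\|f\|_{\kappa p,\kappa q}\le N\|f\|_{p,q}$. So we may assume that $d_0/p+1/q=1$ and $\|f\|_{p,q}\le1$.

We write $f\le\phi+f1_{f>\phi}$ with the following choice of $\phi$.

- If $p\ge q$, take $F(t)=\|f(t,\cdot)\|_{L_p}$ and $\phi=F^q$, so that $\|\phi\|_{L_1(\mathbb R)}\le1$. For finite $p$ we have $p\ge d_0+1$ and $q(p-d_0)=p$. Hence $f^{d_0+1}\le f^pF^{q-p}$ almost everywhere on $\{f>\phi\}$.
- If $p<q$, take $F(x)=\|f(\cdot,x)\|_{L_q}$ and $\phi=F^{p/d_0}$, so that $\|\phi\|_{L_{d_0}(\mathbb R^d)}\le1$. For finite $q$ we have $q\ge d_0+1$ and $p(q-1)=qd_0$. Hence $f^{d_0+1}\le f^qF^{p-q}$ almost everywhere on $\{f>\phi\}$.

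In both cases, integration gives $\|f1_{f>\phi}\|_{L_{d_0+1}}\le1$. This also holds if the larger exponent is infinite, because then $f\le\phi$ almost everywhere. Now (6) and the bound on the $t$-marginal of $\mu$ give $\int f\,d\mu\le N$. ∎

**Proof of the Theorem.** Let $r=\lambda^{-1/2}\le\rho$, and let $(\tau_k)$ be the chain of size $r$ from $\tau$. The variables $T_k=\lambda(\tau_{k+1}-\tau_k)$ lie in $[0,1]$, so $e^{-T_k}\le1-T_k/2$. By Lemma 1 and successive conditioning,
$$E_\tau e^{-\lambda(\tau_k-\tau)}\le(1-\theta/2)^k\le e^{-k\theta/2}.$$

For $t\in[\tau_k,\tau_{k+1}]$, both $|x_t-x_\tau|$ and $\sqrt{t-\tau}$ are at most $(k+1)r$. Hence $f\le e^{(k+1)\theta/4}\Psi_\lambda f$ at the point $(t-\tau,x_t-x_\tau)$. Extend $\Psi_\lambda f$ by zero to negative times. Then (2) and Lemma 5 give
$$E_{\tau_k}\int_{\tau_k}^{\tau_{k+1}}f(t-\tau,x_t-x_\tau)\,dt\le Ne^{(k+1)\theta/4}\,r^{2-d/p-2/q}\,\|\Psi_\lambda f\|_{p,q}.$$
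Multiply by $e^{-\lambda(\tau_k-\tau)}$, apply $E_\tau$, and sum over $k$. Since $\sum_k e^{(k+1)\theta/4-k\theta/2}\le N$, we obtain (1). ∎

## 6. Remarks

Nothing in this section is used in the proof.

**The theorem contains Krylov's statement.** Assumption 2.1 of [1] is (H) with $\rho=\rho_b$ and $m=m_b$, imposed also for balls not centred at $x_t$. The constant is chosen there with $2m_b\le\bar\xi<1$. So our theorem applies with $m=1/2$, and $d_0$ and $N$ depend only on $d$ and $\delta$. The range of $\lambda$ in [1] is $\lambda\ge\kappa^2\rho_b^{-2}$ with some $\kappa>1$, which is contained in ours.

The weight in [1] has rate $\bar\xi/16$, where $\bar\xi=\bar\xi(d,\delta)$ is chosen as a lower bound for $P(T=1\mid\mathcal F_\tau)$. We used $\theta$ only as a lower bound for $E_\tau T$. We may therefore replace it by $\max(\theta,\bar\xi)$, and our weight is then no larger than Krylov's.

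This gives Theorem 5.8 of [1], whose time-independent form is the case $q=\infty$. Applying (1) to $f(t,x_\tau+\cdot)$ and dropping the weight gives Theorem 5.7. The Green's function bounds of Theorems 5.3 and 5.6 are dual to the cases $p=q$ and $q=\infty$. The cylinder estimate in Theorem 5.10 follows by taking $\lambda=R^{-2}$ and $f$ supported in a cylinder of radius $R$.

Remark 5.2 of [1] allows $d_0$ to be any exponent for which the two unmixed estimates hold for the given process. Those estimates imply (6) for steps of size $\lambda^{-1/2}$. Section 5 uses nothing else about $d_0$, so this version is covered as well.

**The condition $m<1$ is sharp.** Take $\sigma=\sqrt2\,I$ and $b=Ke_1$ with $K>0$. By optional stopping,
$$E_t\int_t^{S_r(t)}|b_s|\,ds=E_t\big(x^1_{S_r(t)}-x^1_t\big)\le r .$$
So (H) holds with $m=\rho=1$ for every $K$. Suppose (1) held with a weight $e^{-c\sqrt\lambda(|x|+\sqrt t)}$, where $c>0$ does not depend on $K$. Take $\lambda=1$, $\tau=0$, $p=q=\infty$ and $f=e^{c|x|}$. The right side is finite. But $Ee^{c|x_t|}\ge e^{cKt}$, so the left side is infinite once $K\ge1/c$.
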